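# A short proof of Novikov's formulas for phase recovering at fixed frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of R.G. Novikov's two-point formulas, which recover the scattering amplitude from the intensity of the total wave in dimension $d\ge2$. One exact identity with two terms gives both the formulas and their error estimate. The same identity applies to point sources, which also shortens the proof of the related uniqueness theorems.

## 1. Introduction

This note concerns the Schrödinger equation at fixed energy
$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad E=\kappa^2,\quad\kappa>0,\tag{1.1}$$
where
$$v\in L^\infty(\mathbb R^d)\text{ is real-valued and supported in a bounded open domain }D.\tag{1.2}$$
Throughout,
$$\nu=\frac{d-1}{2},\qquad \sigma=\min(\nu,1),\qquad \hat x=\frac{x}{|x|},\qquad S=\{k\in\mathbb R^d:|k|=\kappa\}.$$

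The scattering solution $\psi^+$ and the scattering amplitude $f$ are bounded functions on $\mathbb R^d\times S$ and $S\times S$, respectively. They are defined by (1.1) and the condition
$$\psi^+(x,k)=e^{ikx}+\frac{e^{i\kappa|x|}}{|x|^{\nu}}\Bigl(c\,f(k,\kappa\hat x)+O(|x|^{-1})\Bigr),\qquad c=-\pi i(-2\pi i)^{\nu}\kappa^{\nu-1},\tag{1.3}$$
as $|x|\to\infty$, uniformly in $\hat x$ and $k$. The proof of the main theorem uses nothing else.

For the uniqueness theorems we need two standard facts of direct scattering (see [BS], [FM]). First, the outgoing fundamental solution $G$ of $\Delta+E$ is radial, locally integrable and real-analytic away from $0$, and
$$G(x)=\gamma\,|x|^{-\nu}e^{i\kappa|x|}\bigl(1+O(|x|^{-1})\bigr),\qquad\gamma=(2\pi)^{-d}c,\qquad |x|\to\infty.\tag{1.4}$$
Second, if $Kh(x)=\int_DG(x-y)v(y)h(y)\,dy$, then $I-K$ has a bounded inverse on $C(\overline D)$. The solution $\psi^+$ and the field $R^+(\cdot,x')$ of a point source at $x'\in U=\mathbb R^d\setminus\overline D$ are given by the Lippmann–Schwinger equations
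$$\psi^+=e^{ikx}+K\psi^+,\qquad R^+=-G(x-x')+KR^+.\tag{1.5}$$

The measurement sets are
$$\Omega_\psi=U\times S,\qquad\Omega_R=\{(x,x')\in U\times U:\ x\ne x'\}.$$

**Problem 1.1.** Find $v$ from $f$.

**Problem 1.2.** Find $f$, and then $v$, from $|\psi^+|^2$ on a part of $\Omega_\psi$ or from $|R^+|^2$ on a part of $\Omega_R$.

For Problem 1.1 it is known that $f$ on $S\times S$ determines $v$ in the class (1.2). See [N1] for $d\ge3$, and [Bu], together with [BIY] for nonsmooth potentials, for $d=2$.

Novikov [N2] reduced Problem 1.2 to Problem 1.1 by a two-point formula. Later work gave detailed error estimates [NS1], multipoint formulas [N3], [NS2], holographic uniqueness theorems [N4], [NN], and a version with a spherical reference wave [NS3].

The proof in [N2] splits $\psi^+$ into three parts, multiplies out $|\psi^+|^2$, bounds three remainders, and inverts a trigonometric matrix. The shortest later versions known to us ([NN, Section 5], [NS3, Section 3]) keep the expansion of the intensity and solve an approximate complex $2\times2$ system for $f$ and $\bar f$. Point sources are treated in [N2], and for biharmonic waves in [CX], by two successive limits: one passes from $|R^+|$ to $|\psi^+|$, the other from $|\psi^+|$ to $f$.

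We simplify these arguments in two ways.

First, we replace the asymptotic expansion of the intensity by the exact two-term identity (3.2). The error estimate is read off from this identity. The amplitude appears in it as the slope of an affine function, so one subtraction gives the formula.

Second, we apply the same identity directly to $-R^+/G$, moving source and receiver to infinity together. This removes one of the two limits, the asymptotic relation between $R^+$ and $\psi^+$, and the separate treatment of backscattering in [N2].

Theorems 2.1–2.3 and Corollary 2.1 below are due to Novikov [N2], as are the sampling along a ray and the use of analytic continuation. The underlying interference principle is Gabor's [G], and combining two phase-shifted intensities is classical in holography [GG]. A joint scaling of source and receiver appears in [NS3], for a radiation solution that does not depend on the source. The earlier proofs of Theorem 2.1 are already elementary, and ours rests on the same principle; what it saves is computation.

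## 2. Main results

In the notation of [N2], let $f=|f|e^{i\alpha}$, $c=|c|e^{i\beta}$, and, for $x\ne0$,
$$\begin{aligned}
a(x,k)&=|x|^\nu\bigl(|\psi^+(x,k)|^2-1\bigr),\\
a_0(x,k)&=2\operatorname{Re}\bigl(c\,e^{i(\kappa|x|-kx)}f(k,\kappa\hat x)\bigr),\\
\delta a&=a-a_0,\qquad \delta_0(r)=\sup_{|x|=r,\ k\in S}|\delta a(x,k)|.
\end{aligned}\tag{2.1}$$

**Theorem 2.1.** *Let $v$ satisfy (1.2). Then*
$$\delta_0(r)=O(r^{-\sigma}),\qquad r\to+\infty,\tag{2.2}$$
*where $\sigma=1/2$ for $d=2$ and $\sigma=1$ for $d\ge3$.*

*Further, let $k,l\in S$, $k\ne l$, and $T=2\pi/\bigl(\kappa(1-kl/E)\bigr)$. Let $s_1,s_2\in[0,T]$ with $s_1\not\equiv s_2\pmod{T/2}$, let $n$ be a positive integer, and put*
$$x_j=(s_j+nT)\,\hat l,\qquad\varphi_j=2\pi s_j/T+\beta,\qquad j=1,2.$$
*Then $f=f(k,l)$ satisfies*
$$|f|\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix}
=\frac{1}{2|c|\sin(\varphi_1-\varphi_2)}
\begin{pmatrix}-\sin\varphi_2&\sin\varphi_1\\-\cos\varphi_2&\cos\varphi_1\end{pmatrix}
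\begin{pmatrix}a(x_1,k)-\delta a(x_1,k)\\ a(x_2,k)-\delta a(x_2,k)\end{pmatrix},\tag{2.3}$$
*and $|\delta a(x_j,k)|\le\delta_0(s_j+nT)=O\bigl((nT)^{-\sigma}\bigr)$ as $n\to\infty$.*

The proof is in Section 3. The coefficients in (2.3) do not depend on $n$, so passing to the limit gives the following.

**Corollary 2.1.** *The values $|\psi^+(x_1,k)|^2$ and $|\psi^+(x_2,k)|^2$, for any infinite set of $n$, determine $f(k,l)$.*

For point sources there is a direct formula of the same kind.

**Proposition 2.1.** *Let $v$ satisfy (1.2), and let $k,l\in S$, $k\ne l$. Let $x=-s\hat k$ and $x'=s'\hat l$, where $s,s'>0$ and $\rho=|x-x'|>0$. Put*
$$\tau=\kappa(s+s'-\rho),\qquad b(t)=t^\nu\left(\frac{|R^+(tx,tx')|^2}{|G(tx-tx')|^2}-1\right)\quad\text{for large }t.$$
*Then $\tau>0$ and, as $t\to+\infty$,*
$$\Bigl(\frac{\rho}{ss'}\Bigr)^{\nu}c\,f(k,l)=\frac{e^{-i\tau t}}{2}\Bigl(b(t)-i\,b\bigl(t+\tfrac{\pi}{2\tau}\bigr)\Bigr)+O(t^{-\sigma}).\tag{2.4}$$

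In the next two theorems $D$ and $E$ are fixed and known.

**Theorem 2.2.** *Let $v$ satisfy (1.2), let $U$ be connected, and let $D\subseteq\{|x|<r\}$. Let $J,J'\subset[r,+\infty)$ be intervals of positive length. Then:*

1. *for $k,l\in S$, $k\ne l$, the values $|\psi^+(s\hat l,k)|^2$, $s\in J$, determine $f(k,l)$;*
2. *for $k,l\in S$, $k\ne l$, the values $|R^+(-s\hat k,s'\hat l)|^2$, $(s,s')\in J\times J'$ (coinciding points omitted), determine $f(k,l)$;*
3. *$|\psi^+|^2$ on any nonempty open subset of $\Omega_\psi$ determines $f$ on $S\times S$;*
4. *$|R^+|^2$ on any nonempty open subset of $\Omega_R$ determines $f$ on $S\times S$.*

Section 4 contains the proofs of Proposition 2.1 and Theorem 2.2. As in [N2], items 3 and 4 combine with the uniqueness theorem for Problem 1.1, quoted in Section 1, to give the last result. This is our only use of that theorem.

**Theorem 2.3.** *Let $v$ satisfy (1.2) and let $U$ be connected. Then the data of item 3 determine $v$, and so do the data of item 4.*

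**Remark 2.1.** Section 3 applies to any field of the form (1.3) with bounded $f$, for example a field scattered by an obstacle. Section 4 applies to complex $v$ whenever $I-K$ is invertible. Such extensions were indicated in [N2].

## 3. Proof of Theorem 2.1

Put $u=e^{-ikx}\psi^+(x,k)$, $\zeta=e^{i(\kappa|x|-kx)}$ and $F=c\,f(k,\kappa\hat x)$. Condition (1.3) says that
$$u=1+|x|^{-\nu}\zeta w,\qquad w=F+O(|x|^{-1}).\tag{3.1}$$
Since $|u|^2-1=(u-1)\bar u+(\bar u-1)$ and $|\zeta|=1$, definitions (2.1) become
$$\zeta a=\zeta^2\,w\bar u+\bar w,\qquad\qquad\zeta a_0=\zeta^2F+\bar F.\tag{3.2}$$
By (3.1), both $w\bar u$ and $w$ equal $F+O(|x|^{-\sigma})$, uniformly in $\hat x$ and $k$. This proves (2.2).

On the ray $x=s\hat l$, the number $F=c\,f(k,l)$ is constant and $\zeta=e^{2\pi is/T}$. So $\zeta a_0$ is an affine function of $\zeta^2$ with slope $F$:
$$F=\frac{\zeta_1a_0(x_1,k)-\zeta_2a_0(x_2,k)}{\zeta_1^2-\zeta_2^2},\qquad\zeta_j=e^{2\pi is_j/T}.\tag{3.3}$$
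The denominator is nonzero because $s_1\not\equiv s_2\pmod{T/2}$.

Since $a_0=a-\delta a$, this is (2.3) in complex notation. Indeed, dividing numerator and denominator by $\zeta_1\zeta_2$, and both sides by $c$, gives
$$f=\frac{e^{-i\varphi_2}a_0(x_1,k)-e^{-i\varphi_1}a_0(x_2,k)}{2i|c|\sin(\varphi_1-\varphi_2)},$$
whose real and imaginary parts are the two rows of (2.3). ∎

## 4. Proofs of Proposition 2.1 and Theorem 2.2

*4.1. Representation of the data.* We use the standard transition form ($T$-matrix)
$$Q(g,h)=\int_Dg\,v\,(I-K)^{-1}h\,dy,\qquad g,h\in C(\overline D).$$
It is bilinear and bounded. It is also symmetric, because $G$ is even and
$$Q\bigl((I-K)g,(I-K)h\bigr)=\int_D vgh\,dy-\int_D\!\int_DG(y-z)\,(vg)(z)\,(vh)(y)\,dz\,dy.$$

Write $e_k(y)=e^{iky}$ and $G_x(y)=G(x-y)$. Equations (1.5) give, on $\Omega_\psi$ and $\Omega_R$ respectively,
$$\psi^+(x,k)=e^{ikx}+Q(G_x,e_k),\qquad-R^+(x,x')=G(x-x')+Q(G_x,G_{x'}).\tag{4.1}$$
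Since $|x-y|=|x|-\hat xy+O(|x|^{-1})$ uniformly for $y\in\overline D$, formula (1.4) yields
$$G_x=\gamma\,|x|^{-\nu}e^{i\kappa|x|}\bigl(e_{-\kappa\hat x}+O(|x|^{-1})\bigr)\quad\text{in }C(\overline D).\tag{4.2}$$
In particular, (4.1) and (4.2) reprove (1.3), including its uniformity, with
$$c\,f(k,l)=\gamma\,Q(e_{-l},e_k)=\gamma\,Q(e_k,e_{-l}).\tag{4.3}$$

The maps $k\mapsto e_k$ on $S$ and $x\mapsto G_x$ on $U$ are real-analytic with values in $C(\overline D)$. For the second map, this holds because $G$ extends holomorphically near the compact set $x-\overline D$, which avoids $0$. Hence $|\psi^+|^2$ is real-analytic on $\Omega_\psi$, $|R^+|^2$ is real-analytic on $\Omega_R$, and $f$ is continuous.

*4.2. Proof of Proposition 2.1.* As $k\ne l$, we have $\rho=|s\hat k+s'\hat l|<s+s'$, so $\tau>0$. By (4.1)–(4.3) and (1.4),
$$u:=\frac{-R^+(tx,tx')}{G(tx-tx')}=1+\frac{Q(G_{tx},G_{tx'})}{G(tx-tx')}=1+t^{-\nu}e^{i\tau t}\bigl(F+O(t^{-1})\bigr),$$
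where $F=\bigl(\rho/(ss')\bigr)^{\nu}c\,f(k,l)$. This is (3.1) with $t$ in place of $|x|$ and $\zeta=e^{i\tau t}$. Identity (3.2) therefore gives
$$\zeta\,b(t)=\zeta^2F+\bar F+O(t^{-\sigma}).$$
Replacing $t$ by $t+\pi/(2\tau)$ replaces $\zeta$ by $i\zeta$. Subtracting the two relations and dividing by $2\zeta^2$ gives (2.4). ∎

*4.3. Proof of items 1 and 2.* The function $s\mapsto|\psi^+(s\hat l,k)|^2$ is analytic for $s>r$, so its values on $J$ determine it there. Corollary 2.1 now gives item 1.

For item 2, choose an interior point $(s,s')$ of $J\times J'$ with $s\ne s'$. Then $x=-s\hat k$ and $x'=s'\hat l$ are distinct. The function $t\mapsto|R^+(tx,tx')|^2$ is analytic on a neighbourhood of $[1,+\infty)$ and is known near $t=1$. It is therefore known for all $t\ge1$, and (2.4) gives $f(k,l)$. Note that only the data on one segment in $J\times J'$ were used.

*4.4. Proof of items 3 and 4.* The set $\Omega_\psi=U\times S$ is connected. So is $\Omega_R$, since the diagonal has codimension $d\ge2$ in the connected open set $U\times U$. By analyticity, the data determine $|\psi^+|^2$ on all of $\Omega_\psi$ in item 3, and $|R^+|^2$ on all of $\Omega_R$ in item 4. Items 1 and 2 then give $f(k,l)$ for $k\ne l$, and continuity gives it for $k=l$. ∎
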